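\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\overline{\Omega}}
\newcommand{\V}{\mathcal{V}^*(\Phi,\Omega)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A short proof of the Huang--Zheng theorem]{A short proof of the Huang--Zheng theorem on multiplication operators on the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
Let $\Phi$ be a proper holomorphic map on a bounded domain $\Omega\subset\C^d$. Huang and Zheng proved that the operators on $L^2_a(\Omega)$ commuting with the tuple $M_\Phi$ and its adjoint form an algebra whose dimension is the number of components of the unbranched fiber product of $\Phi$. We give a short, self-contained proof. Comparing an operator with its adjoint along the fibers of $\Phi$ shows directly that it acts on them by constant matrices. The branch set is removed by slicing with lines, without the theory of analytic sets. The same lemmas also give Huang and Zheng's theorem on maps holomorphic near $\om$.

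\section{Introduction}

Throughout, $\Omega$ is a bounded domain in $\C^d$, $dV$ is Lebesgue measure, and $L^2_a(\Omega)$ is the Bergman space of holomorphic functions in $L^2(\Omega,dV)$. We fix a bounded holomorphic map $\Phi=(\phi_1,\dots,\phi_d):\Omega\to\C^d$ and write $M_{\phi_j}f=\phi_jf$. The von Neumann algebra
$$\V=\{M_{\phi_j},M_{\phi_j}^*:1\le j\le d\}'$$
encodes the joint reducing subspaces of these operators, which are the ranges of its projections.

The map $\Phi$ is \emph{proper} if $\Phi(\Omega)$ is open and compact subsets of $\Phi(\Omega)$ have compact preimages. Let $J\Phi$ be the Jacobian determinant of $\Phi$, let $Z$ be its zero set in $\Omega$, and put
$$\cS_\Phi=\{(z,w)\in\Omega^2:\Phi(z)=\Phi(w),\ z\notin\Phi^{-1}(\Phi(Z))\}.$$
For $\Gamma\subset\cS_\Phi$ we write, whenever the sum is finite,
\begin{equation}\label{defE}
\E_\Gamma f(z)=\sum_{w:\,(z,w)\in\Gamma}\frac{J\Phi(z)}{J\Phi(w)}\,f(w).
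\end{equation}
Our purpose is to give a simple proof of the main theorem of Huang and Zheng \cite[Theorem 1.1]{HZ}.

\begin{thm}\label{main}
If $\Phi$ is proper, then $\cS_\Phi$ has finitely many components $\Gamma$, and the operators $\E_\Gamma$ form a basis of $\V$. In particular, $\dim\V$ is the number of components of $\cS_\Phi$.
\end{thm}

On the unit disk this is due to Douglas, Sun and Zheng \cite{DSZ}, who used subnormal operators and Cowen--Douglas theory. Douglas, Keshari and Xu \cite{DKX} gave a flat bundle model in that case. Recently Xu \cite[Appendix A]{Xu} gave a direct proof, again on the disk, through the minimal normal extension and the spectral theorem. Tikaradze \cite{Ti} treated a class of smooth pseudoconvex domains with the help of a Nullstellensatz for the Bergman space.

The only proof known to us for arbitrary bounded domains is the one in \cite{HZ}. It reduces to unitary operators, derives an identity on the fibers of $\Phi$, and converts this by the Berezin transform into an identity between finite rank operators. It then quotes \cite[Lemma 3.5]{GH1} to extract a unitary matrix, and continues the resulting formula analytically. The branch set is handled with Remmert's proper mapping theorem, the structure theory of proper maps and Hausdorff measures.

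Two observations let us do without these tools.
\begin{itemize}
\item[(1)] For \emph{every} $T\in\V$, the identity $\langle Tf,g\rangle=\langle f,T^*g\rangle$ holds fiber by fiber. If we freeze its antiholomorphic factors at a point and take an interpolating polynomial for $g$, it becomes the required formula for $Tf$, with constant coefficients (Lemma \ref{key}). No normal extension or matrix lemma is needed.
\item[(2)] We need not know that the critical values form an analytic set. It suffices that they are covered by countably many holomorphic images of open subsets of $\C^{d-1}$, and this property passes trivially from $Z$ to $\Phi(Z)$. One slicing argument then shows that the branch set is null, removable and nonseparating (Lemma \ref{remove}).
\end{itemize}

The same lemmas yield the other structure theorem of \cite{HZ}. A \emph{local inverse} of $\Phi$ is a holomorphic map $\rho$ from a subdomain of $\Omega$ into $\Omega$ with $\Phi\circ\rho=\Phi$. It is \emph{admissible} if it continues analytically, with values in $\Omega$, along all paths in $\Omega\setminus\overline{\Phi^{-1}(\Phi(Z))}$ that start in its domain. Let $[\rho]$ be the class of these continuations and set $\E_{[\rho]}f=\sum_{\sigma\in[\rho]}(f\circ\sigma)J\sigma$.

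\begin{thm}[{\cite[Theorem 1.3]{HZ}}]\label{second}
Assume that $\Omega$ is the interior of $\om$, that $\Phi$ is holomorphic near $\om$, and that $\Phi(\Omega)$ has nonempty interior. Then there are finitely many classes $[\rho]$ of admissible local inverses, and the operators $\E_{[\rho]}$ form a basis of $\V$.
\end{thm}

\begin{rem}
Several ingredients are borrowed. Localizing to the fibers by the Stone--Weierstrass theorem is the method of Guo and Huang \cite{GH1}, also used in \cite{HZ}. Freezing a variable is the classical polarization principle, which lies behind the injectivity of the Berezin transform. The normalized fiber values $f_j$ below are those of \cite{Xu}, and the description of $\V$ by locally constant functions is in \cite{Ti}. Lemma \ref{bounded} is the usual change of variables; compare \cite{DSZ,GH2,Ti}. Lemma \ref{remove} is not a new statement: $L^2_a$-removability is known for zero varieties \cite{Be} and for closed pluripolar sets \cite{Si}, and slicing is the classical approach to it. The use of successive derivatives in Lemma \ref{slim} follows \cite[Theorem 3.1]{HZ}. In Section \ref{sec5}, the treatment of inverses and of branches leaving $\Omega$ goes back to Thomson \cite{Th}. No result of these papers is assumed below.
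\end{rem}

Section \ref{sec2} contains the local formula and Section \ref{sec3} the removability lemma. Theorem \ref{main} is proved in Section \ref{sec4}. Section \ref{sec5}, which is not needed for Theorem \ref{main}, proves Theorem \ref{second}.

\section{Preliminaries}\label{sec2}

Besides the theorems of Stone--Weierstrass, Fubini and Baire and the inverse function theorem, we use three textbook facts.
\begin{itemize}
\item \emph{Sard's theorem in equal dimensions.} The critical values of a smooth map between open subsets of $\mathbb R^n$ form a null set. In particular, $J\Phi\not\equiv0$ in both theorems.
\item \emph{Weyl's lemma.} A locally integrable distributional solution of the Cauchy--Riemann equations equals a holomorphic function almost everywhere.
\item \emph{Coverings.} A proper continuous map between manifolds is closed. If it is a local homeomorphism and the target is connected, it is a finite covering, and so is its restriction to each component of the source.
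\end{itemize}

Call an open ball $U\subset\C^d$ \emph{evenly covered} if $\Phi^{-1}(U)$ is a finite disjoint union of open sets, each mapped biholomorphically onto $U$. Let $\sigma_1,\dots,\sigma_m:U\to\Omega$ be the inverse maps. For $f\in L^2_a(\Omega)$ put
$$f_j=(f/J\Phi)\circ\sigma_j=(f\circ\sigma_j)\,J\sigma_j .$$
These functions are holomorphic on $U$, and a change of variables gives
\begin{equation}\label{change}
\int_{\Phi^{-1}(B)}f\,\overline g\,dV=\int_B\sum_{j=1}^m f_j\,\overline{g_j}\,dV
\qquad\text{for Borel sets }B\subset U.
\end{equation}
The next lemma is the heart of the proof.

\begin{lem}\label{key}
Let $T\in\V$ and let $U$ be evenly covered. There are constants $c_{ij}$ such that, on $U$,
$$(Tf)_i=\sum_{j=1}^m c_{ij}f_j\qquad\text{for all }f\in L^2_a(\Omega),\ 1\le i\le m.$$
\end{lem}

\begin{proof}
Given $f,g\in L^2_a(\Omega)$, let $\mu$ be the image under $\Phi$ of the finite complex measure $(Tf\cdot\overline g-f\cdot\overline{T^*g})\,dV$. Both $T$ and $T^*$ commute with each $M_{\phi_j}$, so for all holomorphic polynomials $p,q$,
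$$\int p\,\overline q\,d\mu=\big\langle T(p(\Phi)f),\,q(\Phi)g\big\rangle-\big\langle p(\Phi)f,\,T^*(q(\Phi)g)\big\rangle=0 .$$
Since $\mu$ has compact support, the Stone--Weierstrass theorem gives $\mu=0$. By \eqref{change} and continuity,
$$\sum_j (Tf)_j(y)\,\overline{g_j(y)}=\sum_j f_j(y)\,\overline{(T^*g)_j(y)},\qquad y\in U.$$
Fix $a\in U$. Apply $\partial^\alpha/\partial y^\alpha$, which treats the antiholomorphic factors as constants, and set $y=a$. This shows that the two sides of
\begin{equation}\label{frozen}
\sum_j (Tf)_j(y)\,\overline{g_j(a)}=\sum_j f_j(y)\,\overline{(T^*g)_j(a)}
\end{equation}
have the same Taylor series at $a$. Hence \eqref{frozen} holds for all $y\in U$. The points $\sigma_j(a)$ are distinct, so for each $i$ there is a polynomial $g$ with $g_j(a)=\delta_{ij}$ for all $j$. For this $g$, \eqref{frozen} is the desired formula, with $c_{ij}=\overline{(T^*g)_j(a)}$.
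\end{proof}

\section{$L^2_a$-removable sets}\label{sec3}

Call a subset of $\C^d$ \emph{slim} if it is covered by countably many sets $g_n(D_n)$, where $D_n\subset\C^{d-1}$ is open and $g_n:D_n\to\C^d$ is holomorphic. For $d=1$ this means countable. Subsets and countable unions of slim sets are slim. So is the image of a slim set under a holomorphic map from a neighborhood of it into $\C^d$.

\begin{lem}\label{slim}
Let $W\subset\C^d$ be a domain, let $\Psi:W\to\C^d$ be holomorphic with $J\Psi\not\equiv0$, and let $Z_\Psi=\{J\Psi=0\}$. Then $\Psi^{-1}(\Psi(Z_\Psi))$ is slim.
\end{lem}

\begin{proof}
At each point of $Z_\Psi$ the function $J\Psi$ vanishes to finite order. Hence $Z_\Psi$ is covered by the sets $\{h=0,\ dh\ne0\}$, where $h$ runs through the derivatives $\partial^\alpha J\Psi$, $|\alpha|\ge0$. These sets are slim by the implicit function theorem. Thus $Z_\Psi$ and $\Psi(Z_\Psi)$ are slim. Finally, $W\setminus Z_\Psi$ is a countable union of open sets on which $\Psi$ is biholomorphic, and in each of them the preimage of $\Psi(Z_\Psi)$ is slim.
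\end{proof}

\begin{lem}\label{remove}
Let $A$ be a slim, relatively closed subset of a bounded domain $D\subset\C^d$. Then $A$ is null, every $F\in L^2_a(D\setminus A)$ extends holomorphically to $D$, and $D\setminus A$ is connected.
\end{lem}

\begin{proof}
Fix $j$ and let $P:\C^d\to\C^{d-1}$ omit the $j$th coordinate. Let $g_n$ be maps whose images cover $A$. By Sard's theorem, almost every $b\in\C^{d-1}$ is a regular value of all the maps $P\circ g_n$. Its preimages under these maps are then discrete, so the line $L=P^{-1}(b)$ meets $A$ in a countable set. (For $d=1$ take $L=\C$.) By Fubini's theorem $A$ is null, and $F|_L$ is square integrable for almost every such $L$.

On such a line, the points of $L\cap D$ across which $F|_L$ does not extend holomorphically form a countable, relatively closed set. This set has no isolated point, because a square integrable holomorphic function on a punctured disk has no negative Laurent coefficients. By Baire's theorem it is empty. Hence $\int_{L\cap D}F\,\partial\psi/\partial\overline z_j=0$ for all $\psi\in C_c^\infty(D)$. Integrating over $b$ gives $\partial F/\partial\overline z_j=0$ on $D$ in the sense of distributions. As $j$ was arbitrary, Weyl's lemma provides the extension.

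In particular, the indicator function of a component of $D\setminus A$ extends holomorphically to $D$. It is therefore identically $1$, so $D\setminus A$ is connected.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We first check that \eqref{defE} defines elements of $\V$. Write $\Gamma^t=\{(w,z):(z,w)\in\Gamma\}$.

\begin{lem}\label{bounded}
Let $X\subset\Omega\setminus\Phi^{-1}(\Phi(Z))$ be open, with $\Omega\setminus X$ slim. Let $\Gamma$ be an open subset of $\cS_\Phi\cap X^2$ such that both projections $\Gamma\to X$ are finite coverings. Then $\E_\Gamma\in\V$.
\end{lem}

\begin{proof}
Let the first and second projections have $k$ and $l$ sheets. Locally over $X$, the set $\Gamma$ consists of $k$ holomorphic graphs, so $\E_\Gamma f$ is holomorphic on $X$. Pulling back $dV$ by $(z,w)\mapsto\Phi(z)=\Phi(w)$ gives a measure on $\Gamma$,
$$d\nu=|J\Phi(z)|^2dV(z)=|J\Phi(w)|^2dV(w).$$
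For $f,g\in L^2_a(\Omega)$, the Cauchy--Schwarz inequality gives
$$\int_X|\E_\Gamma f|^2dV\le k\int_\Gamma\Big|\frac{f(w)}{J\Phi(w)}\Big|^2d\nu=kl\,\|f\|^2 .$$
By Lemma \ref{remove}, $\E_\Gamma$ is thus a bounded operator on $L^2_a(\Omega)$. The same holds for $\E_{\Gamma^t}$, and
$$\langle\E_\Gamma f,g\rangle=\int_\Gamma\frac{f(w)}{J\Phi(w)}\,\overline{\Big(\frac{g(z)}{J\Phi(z)}\Big)}\,d\nu=\langle f,\E_{\Gamma^t}g\rangle .$$
Since $\Phi(z)=\Phi(w)$ on $\Gamma$, both $\E_\Gamma$ and $\E_\Gamma^*=\E_{\Gamma^t}$ commute with each $M_{\phi_j}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Since $\Phi$ is proper, $Y=\Phi(\Omega)\setminus\Phi(Z)$ is open. By Lemmas \ref{slim} and \ref{remove}, $X=\Phi^{-1}(Y)$ has slim complement in $\Omega$ and is connected. The map $\Phi:X\to Y$ is a surjective proper local biholomorphism, hence a covering with a finite number $m$ of sheets. Over an evenly covered ball $U\subset Y$, the manifold $\cS_\Phi$ is the disjoint union of the open sets
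$$S_{ij}=\{(\sigma_i(y),\sigma_j(y)):y\in U\},\qquad 1\le i,j\le m.$$
So both projections $\cS_\Phi\to X$ are $m$-sheeted coverings. It follows that $\cS_\Phi$ has at most $m$ components $\Gamma$, and Lemma \ref{bounded} gives $\E_\Gamma\in\V$ for each of them.

Now let $T\in\V$. Over $U$, define $c=c_{ij}$ on $S_{ij}$, with the constants of Lemma \ref{key}. That lemma says that, for $z\in\Phi^{-1}(U)$ and $f\in L^2_a(\Omega)$,
\begin{equation}\label{rep}
Tf(z)=\sum_{w:\,\Phi(w)=\Phi(z)}c(z,w)\,\frac{J\Phi(z)}{J\Phi(w)}\,f(w).
\end{equation}
The coefficients in such a formula are unique, as one sees by taking for $f$ a polynomial that vanishes at all points of the fiber but one. Hence the functions $c$ obtained from different balls agree on overlaps. They define a locally constant function on $\cS_\Phi$, which takes a single value $c(\Gamma)$ on each component $\Gamma$. Now \eqref{rep} reads $T=\sum_\Gamma c(\Gamma)\E_\Gamma$. The same uniqueness shows that the $\E_\Gamma$ are linearly independent. \hfill$\square$

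\section{Proof of Theorem \ref{second}}\label{sec5}

Let $\Phi$ be holomorphic on a domain $W\supset\om$. The symbol $\Phi^{-1}$ still denotes preimages in $\Omega$. Put
$$K=\Phi(\{z\in\om:J\Phi(z)=0\}),\qquad N=\{w\in W:\Phi(w)\in K\},$$
$$X=\Omega\setminus\overline{\Phi^{-1}(\Phi(Z))},\qquad \cS=\cS_\Phi\cap X^2.$$
The set $K$ is compact, so $N$ is closed in $W$, and $N$ is slim by Lemma \ref{slim}. Hence $\Omega\setminus X\subset N$ is slim and $X$ is connected. Also, $\Phi(X)$ is open and misses $\Phi(Z)$, so $\Phi^{-1}(\Phi(X))=X$.

Near each of its points, $\cS$ is the graph of a unique germ of a local inverse. Continuing this germ along a path in $X$, with values in $\Omega$, means lifting the path through $\pi:\cS\to X$, $\pi(z,w)=z$. By the monodromy theorem, the admissible classes $[\rho]$ therefore correspond to the components $\Gamma$ of $\cS$ for which $\pi:\Gamma\to X$ is a covering. We call these components admissible. The chain rule gives $\E_{[\rho]}=\E_\Gamma$.

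\medskip
\noindent\textbf{Proof of Theorem \ref{second}.}
\emph{Step 1. The operators $\E_\Gamma$.}
For $z_0\in X\setminus N$, the fiber of $\Phi|_{\om}$ through $z_0$ is compact and discrete, hence finite. So there are finitely many admissible components, each has finitely many sheets, and the corresponding $\E_\Gamma$ are linearly independent by interpolation on this fiber.

Let $\Gamma$ be admissible. To obtain $\E_\Gamma\in\V$ from Lemma \ref{bounded}, we must show that $\Gamma^t$ is admissible. Choose $z_1,z_2,\dots$ with $(z_k,z_{k+1})\in\Gamma$ for all $k\ge0$, and let $\rho_k$ be the germ taking $z_k$ to $z_{k+1}$. These points lie in one finite fiber, so $z_r=z_s$ for some $r<s$. Admissible germs carry paths in $X$ to paths in $X$, so their compositions are admissible. The composition $\rho_{s-1}\circ\dots\circ\rho_{r+1}$ (the identity if $s=r+1$) takes $z_{r+1}$ to $z_r$. Thus the component $\Gamma^t$ of $(z_{r+1},z_r)$ is admissible.

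\smallskip
\emph{Step 2. A local formula.}
Let $T\in\V$ and $z_0\in X\setminus N$. By compactness and the inverse function theorem, there are a ball $U\subset\C^d\setminus K$ about $\Phi(z_0)$ and holomorphic right inverses $\sigma_1,\dots,\sigma_n:U\to W$ of $\Phi$ whose images are disjoint and contain all points of $\om$ over $U$. We may assume $z_0\in\sigma_1(U)\subset X$. Since $\partial\Omega$ is nowhere dense, the open set $U_0=U\setminus\bigcup_j\sigma_j^{-1}(\partial\Omega)$ is dense in $U$.

Each ball $U'\subset U_0$ is evenly covered, by those $\sigma_j$ that map it into $\Omega$. Lemma \ref{key} gives
\begin{equation}\label{local}
(Tf)_1=\sum_j c_jf_j\quad\text{on }U',\qquad f\in L^2_a(\Omega),
\end{equation}
where we set $c_j=0$ if $\sigma_j(U')\not\subset\Omega$. When $f$ is a polynomial, every $f_j=(f/J\Phi)\circ\sigma_j$ is holomorphic on $U$, so \eqref{local} holds on all of $U$. By interpolation, the $c_j$ do not depend on $U'$. Hence $c_j\ne0$ forces $\sigma_j(U_0)\subset\Omega$, and so $\sigma_j(U)\subset\om$.

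\smallskip
\emph{Step 3. Only admissible components occur.}
Let
$$\cS'=\{(z,w)\in X\times W:\Phi(z)=\Phi(w)\}.$$
Since $J\Phi(z)\ne0$ on $X$, the variable $w$ is a local coordinate on $\cS'$. Put $c(\sigma_1(y),\sigma_j(y))=c_j$ for $y\in U$, and $c(z,w)=0$ for $w\notin\om$. As $z_0$ varies, uniqueness of the coefficients shows that this defines a locally constant function on $\{(z,w)\in\cS':w\notin N\}$. By Lemma \ref{remove}, removing $N$ from a ball in $W$ leaves a connected dense subset. So $c$ extends to a locally constant function on $\cS'$.

The set $G=\{c\ne0\}$ is open and closed in $\cS'$. Its image under $(z,w)\mapsto w$ is an open subset of $\C^d$ contained in $\om$, hence in $\Omega$ by hypothesis. So $G$ is a union of components $\Gamma$ of $\cS$. Each of them is closed in $X\times\om$, so $\pi:\Gamma\to X$ is a proper local homeomorphism, and $\Gamma$ is admissible. By \eqref{local}, for every $f\in L^2_a(\Omega)$,
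$$Tf=\sum_{\Gamma\subset G}c(\Gamma)\,\E_\Gamma f$$
on the open set $\sigma_1(U')$, and therefore on $\Omega$. \hfill$\square$

\end{document}
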